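\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PreOrd}{\mathsf{PreOrd}(\mathbb C)}
\newcommand{\Stab}{\mathsf{Stab}(\mathbb C)}
\newcommand{\Eq}{\mathsf{Eq}(\mathbb C)}
\newcommand{\ParOrd}{\mathsf{ParOrd}(\mathbb C)}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The stable category of preorders via a path object]{The stable category
of preorders in a pretopos: the universal property via a path object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borceux, Campanini and Gran on the
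universal property of the stable category $\Stab$ of internal preorders in a
pretopos $\mathbb C$. The congruence defining $\Stab$ turns out to be the
homotopy relation of an explicit path object, obtained by adding a discrete
summand to the codomain. Both the torsion theory in $\Stab$ and its universality
follow formally from this description.
\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with the main theorem of \cite{BCG2}, which
characterizes the \emph{stable category} $\Stab$ of the category $\PreOrd$ of
internal preorders in a pretopos $\mathbb C$. We begin with the case of sets,
where the construction is due to Facchini and Finocchiaro \cite{FF}.

Every preordered set $(A,\rho)$ sits in a sequence
$$
\xymatrix{(A,\rho\cap\rho^\circ)\ar[r] & (A,\rho)\ar[r] & A/(\rho\cap\rho^\circ)}
$$
between an equivalence relation and a partial order. The sequence is exact if
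the maps factoring through a discrete preorder are regarded as null, and
equivalence relations and partial orders form in this way a \emph{pretorsion
theory} \cite{FF,FFG}. The stable category turns the discrete preorders into
zero objects. Its morphisms can be represented by monotone maps defined on a
union of connected components. Two of these are identified when, on every
component, either they agree or each of them is constant or undefined.

Borceux, Campanini and Gran carried out the construction for internal preorders
in \cite{BCG1}, obtaining a functor $\Sigma\colon\PreOrd\to\Stab$. In
\cite[Theorem~2.3]{BCG2} they proved the following result, in which a
\emph{torsion theory functor} is one that respects torsion objects, torsion-free
objects and the canonical exact sequences.

\medskip
\noindent\textbf{Theorem~\ref{universal}:} For any pretopos $\mathbb C$, the
functor $\Sigma$ is a torsion theory functor preserving finite coproducts, and
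every torsion theory functor $G\colon\PreOrd\to\mathbb X$ preserving finite
coproducts can be written as $\overline G\,\Sigma$ for exactly one functor
$\overline G$:
$$
\xymatrix{\PreOrd\ar[rr]^{\Sigma}\ar[dr]_{G} & & \Stab\ar@{.>}[dl]^{\overline G}\\
& \mathbb X. &}
$$
The functor $\overline G$ is again a torsion theory functor preserving finite
coproducts.
\medskip

The proof in \cite{BCG2} works with complemented subobjects. It refines two
decompositions of the domain into a five-term sum to see that $\overline G$ is
well defined, and uses a three-term sum to see that it is a functor. For the
properties of $\Sigma$ it relies on \cite{BCG1}, notably on a lemma
(Lemma~7.11) that requires cokernels for all the restrictions of a morphism over
complemented subobjects. These techniques were extended to lextensive categories
in \cite{BCG3}. Borceux and Clementino \cite{BC} then treated coherent systems
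of subobjects, through an analysis of the action of the torsion-free reflector
on such subobjects. Both of these articles cover more general settings than the
one considered here.

Our aim is to replace this calculus of subobjects by one observation. A partial
map from $A$ to $B$ is a morphism $u\colon A\to B+1$. Writing $|X|$ for the
discrete preorder underlying $X$, put
$$
B^I=B+|(B+1)\times(B+1)|.
$$
Then \emph{two partial maps $u_1,u_2$ are identified in $\Stab$ exactly when
$(u_1,u_2)$ lifts to $B^I$} (Lemma~\ref{key}). An equality in $\Stab$ is thus
witnessed by a single morphism of preorders, a ``homotopy''. The functor
$\Sigma$ preserves coproducts and cokernels because their universal properties
apply to homotopies as they do to any other morphism. A functor $G$ as above
inverts $B\to B^I$, so it identifies homotopic maps. It also inverts
$s_B\colon B\to B+1$, and $\overline G$ is given by the formula
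$u\mapsto G(s_B)^{-1}G(u)$.

The description of partial maps by morphisms into $B+1$ is well known (see for
instance \cite{CL}), and the way we use a path object is the classical one from
homotopical algebra \cite{Q}. Our contribution is the object $B^I$ and the proof
built on it. Apart from standard facts on pretoposes and extensive categories,
we take for granted only what is needed to state the theorem: the pretorsion
theory in $\PreOrd$ and the definition of $\Stab$. In the last section the same
formula gives the refinement for $\tau$-pretoposes \cite[Theorem~3.12]{BCG2},
without its hypothesis that coproducts in $\mathbb X$ be disjoint and
pre-universal.

\section{Preliminaries}

\subsection*{Pretorsion theories}
Let $\mathcal T$ and $\mathcal F$ be full replete subcategories of a category,
and let $\ZZ=\mathcal T\cap\mathcal F$. A morphism is \emph{trivial} if it
factors through an object of $\ZZ$. A \emph{$\ZZ$-kernel} of $f$ is a morphism
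$k$ such that $fk$ is trivial and every $h$ with $fh$ trivial factors uniquely
through $k$. The dual notion is that of \emph{$\ZZ$-cokernel}. By uniqueness,
$\ZZ$-kernels are monomorphisms and $\ZZ$-cokernels are epimorphisms. The pair
$(\mathcal T,\mathcal F)$ is a \emph{pretorsion theory} \cite{FF,FFG} if all
morphisms from $\mathcal T$ to $\mathcal F$ are trivial and each object $A$ has
a \emph{canonical sequence}
$$
\xymatrix{T(A)\ar[r]^-{\varepsilon_A} & A\ar[r]^-{\eta_A} & F(A)}
$$
in which $T(A)\in\mathcal T$, $F(A)\in\mathcal F$, $\varepsilon_A$ is a
$\ZZ$-kernel of $\eta_A$ and $\eta_A$ is a $\ZZ$-cokernel of $\varepsilon_A$.
This sequence is unique up to isomorphism. A \emph{torsion theory} is a
pretorsion theory in a pointed category for which $\ZZ$ consists of the zero
objects.

\subsection*{Pretoposes}
Throughout, $\mathbb C$ is a \emph{pretopos}, that is, a Barr-exact extensive
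category \cite{Elep}. We write $+$ for sums (coproducts). In an extensive
category \cite{CLW} sums are disjoint and stable under pullback, and
coprojections are monomorphisms. In particular, a morphism $h\colon X\to Y_1+Y_2$
amounts to a decomposition $X=X_1+X_2$ together with two morphisms $X_i\to Y_i$,
where necessarily $X_i=h^{-1}(Y_i)$.

\subsection*{Internal preorders}
An object of $\PreOrd$ is an object $A$ of $\mathbb C$ with a reflexive and
transitive relation $(r_1,r_2)\colon\rho\rightarrowtail A\times A$. The
morphisms are the morphisms of $\mathbb C$ that preserve the relations. We
usually omit $\rho$ from the notation.

The category $\PreOrd$ is finitely complete and extensive. Indeed, the graphs in
$\mathbb C$ form such a category, with pointwise limits and sums, and the full
subcategory of preorders is closed under finite limits and finite sums. For sums
this holds because, $\mathbb C$ being extensive, composites, intersections and
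opposites of relations of the form $\rho+\sigma$ on $A+B$ are computed summand
by summand. For the same reason a sum of two partial orders is a partial order.

By \cite{FFG2}, the equivalence relations and the partial orders form a
pretorsion theory $(\Eq,\ParOrd)$ in $\PreOrd$. Here $\ZZ$ consists of the
\emph{discrete} preorders $(A,\Delta_A)$, among which are the initial object $0$
and the terminal object $1$. Let $|B|$ be the discrete preorder with the same
underlying object as $B$. For a morphism $f\colon(A,\rho)\to B$ we have
\begin{equation}\label{trivial}
f\text{ is trivial}\iff fr_1=fr_2\iff f\text{ factors through }|B|\to B.
\end{equation}
The middle condition gives two rules:
\begin{itemize}
\item[(T1)] a morphism defined on a sum is trivial if and only if it is trivial
on each summand;
\item[(T2)] if $m$ is a monomorphism and $mf$ is trivial, then $f$ is trivial.
\end{itemize}
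For (T2), test $m$ on discrete objects to see that it is a monomorphism in
$\mathbb C$.

\subsection*{Partial maps}
A \emph{complemented subobject} of a preorder $A$ is a coprojection
$\alpha\colon A'\to A$ of a sum $A=A'+A'^c$ in $\PreOrd$. A \emph{partial map}
$(\alpha,f)$ from $A$ to $B$ is such a subobject together with a morphism
$f\colon A'\to B$, taken up to isomorphism of $A'$. Partial maps are composed by
pullback.

\begin{definition}[\cite{BCG1}]\label{stab}
Let $(\alpha_i,f_i)$, $i=1,2$, be partial maps from $A$ to $B$, defined on the
subobjects $A_i$. A \emph{congruence diagram} between them consists of a
complemented subobject $A_0$ of $A$ and decompositions $A_i=A_0+C_i$ of the
subobjects $A_i$, such that $f_1$ and $f_2$ agree on $A_0$ and each $f_i$ is
trivial on $C_i$. The \emph{stable category} $\Stab$ has the preorders as
objects. Its morphisms are the classes $\cl{\alpha,f}$ of partial maps, two
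partial maps being identified when there is a congruence diagram between them.
The functor $\Sigma\colon\PreOrd\to\Stab$ is the identity on objects and sends
$f$ to $\cl{1,f}$.
\end{definition}

That this identification is a congruence was shown in \cite{BCG1}; a direct
verification is given in Remark~\ref{congruence}.

Put $B_+=B+1$, let $s_B\colon B\to B_+$ be the coprojection, and write $*$ for
any composite $X\to1\to B_+$ with the other coprojection. By extensivity,
partial maps $(\alpha,f)$ from $A$ to $B$ correspond bijectively to morphisms
$u\colon A\to B_+$, where $u$ is $s_Bf$ on $A'=u^{-1}(B)$ and $*$ on $A'^c$. We
also write $\cl u\colon A\to B$ for $\cl{\alpha,f}$.

For $v\colon B\to C_+$, let $v^\sharp\colon B_+\to C_+$ be $v$ on $B$ and $*$ on
$1$. The inverse image of $C$ along $v^\sharp u$ is $f^{-1}(v^{-1}(C))$, and
there $v^\sharp u$ restricts to $vf$. So $v^\sharp u$ corresponds to the
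composite partial map. For $g\colon A\to B$ and $h\colon X\to A$ we therefore
have
\begin{equation}\label{rules}
\cl v\cl u=\cl{v^\sharp u},\qquad \Sigma(g)=\cl{s_Bg},\qquad
\cl u\,\Sigma(h)=\cl{uh}.
\end{equation}
There is exactly one morphism $0\to B_+$, and exactly one morphism $A\to0_+=1$.
Hence $0$ is a zero object of $\Stab$, and the zero morphisms are the classes
$\cl *$.

\section{The universal property of $\Stab$}

\begin{definition}
The \emph{path object} of a preorder $B$ is
$$
B^I=B+|B_+\times B_+|.
$$
Let $j_B\colon B\to B^I$ be the coprojection. For $i=1,2$, let
$d_i\colon B^I\to B_+$ be $s_B$ on the first summand and the $i$-th projection
on the second. A \emph{homotopy} from $u_1\colon A\to B_+$ to
$u_2\colon A\to B_+$ is a morphism $H\colon A\to B^I$ with $d_1H=u_1$ and
$d_2H=u_2$:
$$
\xymatrix@C=45pt{ & B^I\ar[d]^{(d_1,d_2)}\\
A\ar@{.>}[ur]^{H}\ar[r]_-{(u_1,u_2)} & B_+\times B_+.}
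$$
\end{definition}

\begin{lemma}\label{key}
There is a congruence diagram between two partial maps $(\alpha_1,f_1)$ and
$(\alpha_2,f_2)$ if and only if the corresponding morphisms
$u_1,u_2\colon A\to B_+$ are homotopic.
\end{lemma}

\begin{proof}
By extensivity and \eqref{trivial}, a homotopy exists if and only if there is a
decomposition $A=A_0+A_0^c$ such that
\begin{itemize}
\item[(a)] on $A_0$, the morphisms $u_1$ and $u_2$ agree and factor through
$s_B$;
\item[(b)] on $A_0^c$, the morphisms $u_1$ and $u_2$ are trivial.
\end{itemize}
Since $A_i=u_i^{-1}(B)$, condition (a) says that $A_0$ lies in both $A_i$ and
that $f_1$ and $f_2$ agree on it. In that case the complement of $A_0$ in $A_i$
is $C_i=A_i\cap A_0^c$, and $A_0^c=C_i+A_i^c$. Now $u_i$ is $s_Bf_i$ on $C_i$
and $*$ on $A_i^c$. By (T1) and (T2), condition (b) says that each $f_i$ is
trivial on $C_i$.
\end{proof}

\begin{lemma}\label{zero}
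\begin{enumerate}
\item If $H\colon A\to B^I$ is a morphism and $d_1H$ is trivial, then $H$ is
trivial.
\item A morphism $\cl u=\cl{\alpha,f}$ is zero if and only if $u$ is trivial, if
and only if $f$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $d_1j_B=s_B$ is a monomorphism, so $H$ is trivial on
$H^{-1}(B)$ by (T2). On the complement $H$ factors through a discrete object.
Now apply (T1).

(2) If $u$ is trivial, then $(*,u)$ factors through $|B_+\times B_+|$, which
gives a homotopy from $*$ to $u$. Conversely, a homotopy $H$ from $*$ to $u$ is
trivial by (1), and then so is $u=d_2H$. The last equivalence follows from (T1)
and (T2).
\end{proof}

\begin{Prop}\label{exact}
The functor $\Sigma$ preserves finite coproducts. It sends $\ZZ$-cokernels to
cokernels and $\ZZ$-kernels to kernels.
\end{Prop}

\begin{proof}
\emph{Coproducts.} We know that $0$ is initial in $\Stab$. A morphism from
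$A+A'$ to $B_+$ is a pair of morphisms from $A$ and from $A'$, and the same is
true with $B^I$ in place of $B_+$. By Lemma~\ref{key} and \eqref{rules},
restriction is therefore a bijection
$$
\Stab(A+A',B)\longrightarrow\Stab(A,B)\times\Stab(A',B).
$$

\emph{Cokernels.} Let $q$ be a $\ZZ$-cokernel of $k$. By Lemma~\ref{zero}(2),
$\Sigma(q)\Sigma(k)=0$. If $\cl u\Sigma(k)=\cl{uk}$ is zero, then $uk$ is
trivial, so $u=u'q$ for some $u'$, and $\cl u=\cl{u'}\Sigma(q)$. For uniqueness,
let $H$ be a homotopy from $u_1q$ to $u_2q$. As $d_1Hk=u_1qk$ is trivial, so is
$Hk$ by Lemma~\ref{zero}(1). Thus $H=H'q$ for some $H'$. Since $q$ is an
epimorphism, $H'$ is a homotopy from $u_1$ to $u_2$.

\emph{Kernels.} Let $k$ be a $\ZZ$-kernel of $f$, so that
$\Sigma(f)\Sigma(k)=0$. If $\Sigma(f)\cl{\alpha,g}=\cl{\alpha,fg}$ is zero, then
$fg$ is trivial, so $g=kg'$ for some $g'$, and
$\cl{\alpha,g}=\Sigma(k)\cl{\alpha,g'}$. For uniqueness, recall that $k$ is a
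monomorphism. By (T2), a congruence diagram between $(\alpha_1,kg_1)$ and
$(\alpha_2,kg_2)$ is then also one between $(\alpha_1,g_1)$ and
$(\alpha_2,g_2)$.
\end{proof}

The assertions on coproducts and kernels are Propositions~6.2 and~7.1 of
\cite{BCG1}, and the argument for kernels is just the direct check. The
assertion on cokernels appears there, for $\tau$-pretoposes, as Corollary~7.13.

\begin{definition}[\cite{BCG2}]
Let $\mathbb X$ be a pointed category with a torsion theory
$(\mathcal T,\mathcal F)$. A functor from a category with a pretorsion theory to
$\mathbb X$ is a \emph{torsion theory functor} if it sends torsion objects into
$\mathcal T$, torsion-free objects into $\mathcal F$, and canonical sequences to
short exact sequences.
\end{definition}

\begin{Prop}\label{tt}
The equivalence relations and the partial orders form a torsion theory in
$\Stab$, and $\Sigma$ is a torsion theory functor.
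\end{Prop}

\begin{proof}
If $B$ is a partial order, so is $B_+$. Any morphism $u\colon A\to B_+$ from an
equivalence relation is then trivial, and $\cl u=0$. In particular, discrete
preorders are zero objects of $\Stab$. By Proposition~\ref{exact}, $\Sigma$
sends the canonical sequences to short exact sequences.

It remains to see that the two classes are replete in $\Stab$. If $A$ is
isomorphic there to an equivalence relation, then $\Sigma(\eta_A)=0$ by the
above. So $\eta_A$ is trivial, its $\ZZ$-kernel $\varepsilon_A$ is invertible,
and $A$ is an equivalence relation. Dually, if $A$ is isomorphic to a partial
order, then $\varepsilon_A$ is trivial and $\eta_A$ is invertible.
\end{proof}

\begin{theorem}\label{universal}
Let $\mathbb C$ be a pretopos. Then $\Sigma\colon\PreOrd\to\Stab$ is a torsion
theory functor preserving finite coproducts. Let $\mathbb X$ be a pointed
category with finite coproducts and a torsion theory $(\mathcal T,\mathcal F)$,
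and let $G\colon\PreOrd\to\mathbb X$ be a torsion theory functor preserving
finite coproducts. Then there is exactly one functor
$\overline G\colon\Stab\to\mathbb X$ with $\overline G\,\Sigma=G$, and it is a
torsion theory functor preserving finite coproducts.
\end{theorem}

\begin{proof}
The first assertion is contained in Propositions~\ref{exact} and~\ref{tt}. The
functor $G$ sends a discrete preorder $Z$ into $\mathcal T\cap\mathcal F$, that
is, to a zero object. Since $G$ preserves sums, it inverts every coprojection
$B\to B+Z$. In particular $G(s_B)$ and $G(j_B)$ are invertible.

\emph{Existence.} Put $\overline G(A)=G(A)$ and, for $u\colon A\to B_+$,
\begin{equation}\label{formula}
\overline G\cl u=G(s_B)^{-1}G(u).
\end{equation}
From $d_1j_B=d_2j_B$ we get $G(d_1)=G(d_2)$. Hence $G$ identifies homotopic
morphisms, and $\overline G$ is well defined by Lemma~\ref{key}. We have
$\overline G\,\Sigma(g)=\overline G\cl{s_Bg}=G(g)$, so in particular
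$\overline G$ preserves identities. For $v\colon B\to C_+$, the equality
$v^\sharp s_B=v$ gives $G(v^\sharp)=G(v)G(s_B)^{-1}$, whence
$$
\overline G\cl{v^\sharp u}=G(s_C)^{-1}G(v)\,G(s_B)^{-1}G(u)
=\overline G\cl v\;\overline G\cl u.
$$

\emph{Uniqueness.} Let $e_B=\cl{1_{B_+}}\colon B_+\to B$. By \eqref{rules},
\begin{equation}\label{fraction}
\cl u=e_B\,\Sigma(u),\qquad 1_B=e_B\,\Sigma(s_B).
\end{equation}
A functor $K$ with $K\Sigma=G$ satisfies $K(e_B)=G(s_B)^{-1}$ by the second
equality, and is then given by \eqref{formula} by the first.

\emph{Properties of $\overline G$.} By Propositions~\ref{exact} and~\ref{tt},
the finite coproducts, the torsion and torsion-free objects, and the canonical
sequences of $\Stab$ are, up to isomorphism, the images under $\Sigma$ of those
of $\PreOrd$. Since $\overline G\,\Sigma=G$, the functor $\overline G$ respects
them because $G$ does.
\end{proof}

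\begin{remark}
The proofs of existence and uniqueness used only that $G$ inverts the
coprojections $B\to B+Z$ with $Z$ discrete, and $\Sigma$ itself inverts them.
So $\Stab$ is the category of fractions of $\PreOrd$ for these coprojections.
A description by fractions is obtained in \cite{BC} for another stable category,
where the morphisms $0\to Z$ are inverted.
\end{remark}

\begin{remark}\label{congruence}
The path object also shows that the relation in Definition~\ref{stab} is a
congruence, a fact not used in Lemma~\ref{key}. Write $\simeq$ for ``is
homotopic to''. Homotopies can be precomposed with morphisms and can be built
summand by summand, and any two trivial morphisms $A\to B_+$ are homotopic.
Reflexivity follows by using $j_Bf$ on $A'$, and symmetry by exchanging the
factors of $B_+\times B_+$. Consequently,
\begin{itemize}
\item[$(\dagger)$] two morphisms $B+Z\to C_+$, with $Z$ discrete, are homotopic
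whenever they agree on $B$.
\end{itemize}
For transitivity, let $(W,p_1,p_2)$ be the pullback with $d_2p_1=d_1p_2$, and
put $D=|B_+\times B_+|$. By extensivity $W$ is the sum of
$B\times_{B_+}B\cong B$ and three further pullbacks. These are discrete, being
subobjects of $D$ or of $D\times D$. So $d_1p_1\simeq d_2p_2$ by $(\dagger)$.
Two consecutive homotopies induce a morphism $A\to W$, and it suffices to
precompose with it.

As for composition, $(\dagger)$ gives $v^\sharp d_1\simeq v^\sharp d_2$, so
$u_1\simeq u_2$ implies $v^\sharp u_1\simeq v^\sharp u_2$. If $v_1\simeq v_2$,
then $v_1^\sharp\simeq v_2^\sharp$ summand by summand, and so
$v_1^\sharp u\simeq v_2^\sharp u$.
\end{remark}

\section{The case of $\tau$-pretoposes}

A \emph{$\tau$-pretopos} \cite{BCG1} is a pretopos in which every relation on an
object has a transitive closure. This hypothesis serves only to provide
$\ZZ$-cokernels. The constructions in the next lemma are known \cite{BCG1}, and
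we include them for completeness.

\begin{lemma}\label{existence}
Every morphism $f\colon(A,\rho)\to(B,\sigma)$ has a $\ZZ$-kernel. If $\mathbb C$
is a $\tau$-pretopos, it also has a $\ZZ$-cokernel.
\end{lemma}

\begin{proof}
Write $\mathrm{Eq}(f)$ for the kernel pair of $f$. By \eqref{trivial}, the
morphism $(A,\rho\cap\mathrm{Eq}(f))\to(A,\rho)$ is a $\ZZ$-kernel of $f$.

Let $R$ be the image of $\rho$ in $B\times B$. The transitive closure $E$ of
$\Delta_B\cup R\cup R^\circ$ is the least equivalence relation containing $R$.
Let $q\colon B\to Q$ be the quotient by $E$, and equip $Q$ with the transitive
closure $\theta$ of the reflexive relation $q(\sigma)$. For a morphism
$g\colon(B,\sigma)\to(Y,\xi)$, the composite $gf$ is trivial if and only if
$E\leq\mathrm{Eq}(g)$, that is, if and only if $g=g'q$ for a (unique) $g'$ in
$\mathbb C$. The transitive relation $g'^{-1}(\xi)$ then contains $q(\sigma)$,
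hence $\theta$. So $g'$ is a morphism of preorders, and $q$ is a $\ZZ$-cokernel
of $f$.
\end{proof}

\begin{theorem}
Let $G$ and $\overline G$ be as in Theorem~\ref{universal}.
\begin{enumerate}
\item The category $\Stab$ has kernels, and $\overline G$ preserves them if $G$
sends $\ZZ$-kernels to kernels.
\item If $\mathbb C$ is a $\tau$-pretopos, then $\Stab$ has cokernels, and
$\overline G$ preserves them if $G$ sends $\ZZ$-cokernels to cokernels.
\end{enumerate}
When all these hypotheses hold, $\overline G$ preserves short exact sequences.
\end{theorem}

\begin{proof}
The morphism $\Sigma(s_B)$ is invertible, since $\Sigma$ preserves sums and
$\Sigma(1)$ is a zero object. By \eqref{fraction} and \eqref{formula},
$$
\cl u=\Sigma(s_B)^{-1}\Sigma(u),\qquad \overline G\cl u=G(s_B)^{-1}G(u).
$$
Let $k$ be a $\ZZ$-kernel of $u\colon A\to B_+$ and, in case (2), let $q$ be a
$\ZZ$-cokernel of $u$ (Lemma~\ref{existence}). By Proposition~\ref{exact} and
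the first equality, $\Sigma(k)$ is a kernel and $\Sigma(qs_B)$ is a cokernel of
$\cl u$. By the hypotheses on $G$ and the second equality, their images $G(k)$
and $G(qs_B)$ are a kernel and a cokernel of $\overline G\cl u$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG1} F. Borceux, F. Campanini and M. Gran, \emph{The stable category
of preorders in a pretopos I: general theory}, J. Pure Appl. Algebra 226 (2022),
106997. arXiv:2201.05992.

\bibitem{BCG2} F. Borceux, F. Campanini and M. Gran, \emph{The stable category
of preorders in a pretopos II: the universal property}, Ann. Mat. Pura Appl. (4)
201 (2022), 2847--2869. Numbering as in arXiv:2201.08016.

\bibitem{BCG3} F. Borceux, F. Campanini and M. Gran, \emph{Pretorsion theories
in lextensive categories}, Israel J. Math. (2025). arXiv:2205.11054.

\bibitem{BC} F. Borceux and M. M. Clementino, \emph{On coherent systems of
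subobjects with application to torsion theory}, arXiv:2210.14337.

\bibitem{CLW} A. Carboni, S. Lack and R. F. C. Walters, \emph{Introduction to
extensive and distributive categories}, J. Pure Appl. Algebra 84 (1993),
145--158.

\bibitem{CL} R. Cockett and S. Lack, \emph{Restriction categories III: colimits,
partial limits and extensivity}, Math. Structures Comput. Sci. 17 (2007),
775--817.

\bibitem{FF} A. Facchini and C. A. Finocchiaro, \emph{Pretorsion theories,
stable category and preordered sets}, Ann. Mat. Pura Appl. (4) 199 (2020),
1073--1089.

\bibitem{FFG2} A. Facchini, C. A. Finocchiaro and M. Gran, \emph{A new Galois
structure in the category of internal preorders}, Theory Appl. Categ. 35 (2020),
326--349.

\bibitem{FFG} A. Facchini, C. A. Finocchiaro and M. Gran, \emph{Pretorsion
theories in general categories}, J. Pure Appl. Algebra 225 (2021), 106503.

\bibitem{Elep} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory
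Compendium}, Vol. 1, Oxford University Press, 2002.

\bibitem{Q} D. G. Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math.
43, Springer, 1967.

\end{thebibliography}

\end{document}
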